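\documentclass[11pt,reqno]{article}
\usepackage{latexsym, amsmath, amssymb, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent {\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Bf}{{\bf f}}
\newcommand{\Bg}{{\bf g}}
\newcommand{\Gvf}{\varphi}
\newcommand{\Gt}{\theta}
\newcommand{\Gs}{\sigma}
\newcommand{\Gz}{\zeta}
\newcommand{\GG}{\Gamma}
\newcommand{\GO}{\Omega}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title{Spectral resolution of the Neumann-Poincar\'e operator on
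intersecting disks from a single Fourier integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this paper is a short and elementary proof of the theorem of Kang,
Lim and Yu on the spectral resolution of the Neumann-Poincar\'e operator on
intersecting disks. On densities of mean zero, the logarithmic kernel acts as a
convolution kernel in bipolar coordinates. One Fourier integral then gives the
energy inner product, and its derivative in a parameter gives the operator. We
obtain the explicit resolution of the identity and the spectral density, and
conclude that the spectrum is an interval, purely absolutely continuous and of
multiplicity two.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Neumann-Poincar\'e (NP) operator acts on the boundary of a domain, and its
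kernel is the normal derivative of the fundamental solution of the Laplacian.
It is self-adjoint for the energy inner product \cite{KPS}, and its spectrum
tells at which dielectric constants a plasmonic inclusion resonates. Smooth
boundaries give compact operators, whereas corners create continuous spectrum.
The model case is that of two intersecting disks, for which Kang, Lim and Yu
\cite{KLY} found the spectral resolution and deduced that the spectrum is a
purely absolutely continuous interval. Here we recover their theorem, with the
same unitary transformation and the same resolution of the identity, from the
formula for the distance between two points in bipolar coordinates.

Two derivations of this spectrum are known to us. In \cite{KLY} the single
layer potential is computed in the whole plane by solving a transmission
problem in three strips, for odd and for even densities. The inner product is
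then found from the boundary values of the solution, and the NP operator from
its one-sided normal derivatives and the jump relation. Perfekt and Putinar
\cite[Section 3]{PP17} later determined the spectrum and its multiplicity by
another method. They rely on the similarity, proved in \cite{PP14}, between the
NP operator and the anti-linear Ahlfors-Beurling transform on the Bergman
space. After passing to a wedge they deform contours to express this transform
through the generator of dilations, show that a Bergman kernel function is a
cyclic vector for the generator, and apply multiplicity theory. For a general
domain with a corner, the absolutely continuous spectrum is obtained in
\cite{Perfekt} from a limiting absorption principle.

The proof given below stays on the boundary. It solves no differential
equation, and it uses neither jump relations, nor Bergman spaces, nor the
spectral theorem. We write the logarithmic kernel as the sum of an integrable
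convolution kernel, a multiple of $|\xi-\xi'|$, and terms which depend on only
one of the two points. The last terms drop out because the densities have mean
zero. All remaining integrals converge absolutely for square integrable
densities, so the corners need no separate treatment, and Plancherel's theorem
finishes the computation.

The ingredients are classical. The transformation $U$ below and the splitting
into odd and even parts come from \cite{KLY}. The M\"obius invariance of the NP
spectrum is an old fact (see \cite{Schiffer}), and Ji and Kang
\cite[Lemma 3.2]{JK} derive it for two disjoint disks by the same cancellation
of one-point terms that we use. Layer potentials on a wedge have long been
treated as Mellin convolutions \cite{CS, FJL}, and Helsing and Perfekt
\cite{HP} diagonalize both the energy norm and the NP operator on an infinite
cone by the Mellin transform. Our argument for the surjectivity of $U$ is the
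one behind Wiener's theorem on translates in $L^2$ \cite{Wiener}. What we
contribute is the short route from these ideas to the complete theorem.

Section \ref{sec2} recalls the energy space and the bipolar coordinates. In
section \ref{sec3} we decompose the logarithmic kernel and compute from it the
inner product and the NP operator. The spectral resolution and the spectrum are
read off in section \ref{sec4}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Functions are complex valued, and $\la\cdot,\cdot\ra$ is the inner product of
$L^2(\Rbb)$. We put
$\hat g(s)=(2\pi)^{-1/2}\int_\Rbb g(\xi)e^{-is\xi}d\xi$. Convolution with
$k\in L^1(\Rbb)$ multiplies $\hat g$ by $\int_\Rbb k(\xi)e^{-is\xi}d\xi$,
which we call the symbol of $k$.

\subsection{The NP operator and the energy space}

Let $\GO\subset\Rbb^2=\Cbb$ be a bounded Lipschitz domain with outward unit
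normal $\nu$, and let $\GG(x)=\frac{1}{2\pi}\ln|x|$. For $\Gvf$ and $\psi$ in
$L^2_0(\p\GO)$, the space of square integrable functions of mean zero, the NP
operator and the energy inner product are
\begin{align}
\Kcal^*_{\p\GO}[\Gvf](x)
 &=\int_{\p\GO}\frac{\p}{\p\nu_x}\GG(x-y)\,\Gvf(y)\,d\Gs(y), \label{NP}\\
\la\Gvf,\psi\ra_{\Hcal^*}
 &=-\int_{\p\GO}\int_{\p\GO}\GG(x-y)\,\Gvf(x)\overline{\psi(y)}
   \,d\Gs(x)\,d\Gs(y). \label{inner}
\end{align}
The energy space $\Hcal^*$ is the completion of $L^2_0(\p\GO)$ for
\eqref{inner}, and the NP operator on $\Hcal^*$ is the continuous extension of
\eqref{NP}. It is a standard fact that the energy norm on $L^2_0(\p\GO)$ is
equivalent to the norm of $H^{-1/2}(\p\GO)$ (see \cite[Chapter 8]{McLean}), so
that $\Hcal^*=H^{-1/2}_0(\p\GO)$. This fact serves only to identify our setting
with that of \cite{KLY}.

\subsection{Bipolar coordinates on the two arcs}

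Take two distinct disks of equal radii whose boundaries cross at the points
$\pm\alpha$, $\alpha>0$. From now on $\GO$ is their union or their
intersection, and $2\Gt_0$ is the exterior angle of $\GO$ at the corners. Thus
$0<\Gt_0<\pi/2$ for the union and $\pi/2<\Gt_0<\pi$ for the intersection. The
bipolar coordinates $\Gz=\xi+i\Gt$ of a point $z$ are defined by
$e^\Gz=(z+\alpha)/(z-\alpha)$. We write
\beq\label{Phi}
z=\Phi(\Gz):=\alpha\coth\frac{\Gz}{2},\qquad
h(\xi,\Gt):=\frac{1}{|\Phi'(\Gz)|}
=\frac{2}{\alpha}\Big|\sinh\frac{\Gz}{2}\Big|^2
=\frac{\cosh\xi-\cos\Gt}{\alpha}.
\eeq
The exterior of $\GO$, with the point at infinity, corresponds to the strip
$|\Gt|<\Gt_0$, and $\p\GO$ consists of the corners and the arcs
$C_\pm=\Phi(\Rbb\pm i\Gt_0)$. Since $\Phi$ is conformal,
\beq\label{normal}
d\Gs=\frac{d\xi}{h}\quad\mbox{and}\quad
\frac{\p}{\p\nu}=\mp h\frac{\p}{\p\Gt}\qquad\mbox{on } C_\pm .
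\eeq

For a function $\Gvf$ on $\p\GO$ let
\beq\label{uv}
\Gvf_\pm(\xi):=\frac{\Gvf(\Phi(\xi\pm i\Gt_0))}{h(\xi,\Gt_0)},\qquad
u:=\Gvf_+-\Gvf_-,\qquad v:=\Gvf_++\Gvf_- .
\eeq
Then $\Gvf\,d\Gs=\Gvf_\pm\,d\xi$ and $|\Gvf|^2d\Gs=h|\Gvf_\pm|^2d\xi$ on
$C_\pm$. As $h(\xi,\Gt_0)$ lies between two positive multiples of $e^{|\xi|}$,
we see that
\beq\label{class}
\Gvf\in L^2_0(\p\GO)\quad\Longleftrightarrow\quad
e^{|\xi|/2}u,\ e^{|\xi|/2}v\in L^2(\Rbb)
\ \mbox{ and }\ \int_\Rbb v\,d\xi=0 .
\eeq
In that case $(1+|\xi|)\Gvf_\pm\in L^1(\Rbb)$ by the Cauchy-Schwarz
inequality, and we define
\beq\label{Udef}
U[\Gvf]:=(\hat u,\hat v).
\eeq

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computations with the logarithmic kernel}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Fundamental solution}

For $\xi\neq0$ and $s\neq0$ let
$$
R_\Gt(\xi):=\frac{1}{2\pi}\ln\big|1-e^{-|\xi|+i\Gt}\big|=R_{-\Gt}(\xi),
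\qquad
q_\Gt(s):=\frac{\cosh s(\pi-\Gt)}{2s\sinh s\pi}.
$$

\begin{lemma}\label{kernel}
If $x=\Phi(\xi+i\Gt)$ and $y=\Phi(\xi'+i\Gt')$ with $\xi\neq\xi'$, then
\beq\label{split}
\GG(x-y)=\frac{|\xi-\xi'|}{4\pi}+R_{\Gt-\Gt'}(\xi-\xi')
-\frac{\ln h(\xi,\Gt)+\ln h(\xi',\Gt')}{4\pi}.
\eeq
For $0\le\Gt\le2\pi$ the function $R_\Gt$ is integrable, and its symbol is
\beq\label{symbol}
\int_\Rbb R_\Gt(\xi)e^{-is\xi}d\xi=\frac{1}{2\pi s^2}-q_\Gt(s),
\qquad s\neq0 .
\eeq
\end{lemma}

\pf
By \eqref{Phi} and the identity
$\coth A-\coth B=\sinh(B-A)/(\sinh A\sinh B)$,
$$
|x-y|\sqrt{h(\xi,\Gt)h(\xi',\Gt')}
=\Big|2\sinh\frac{\Gz-\Gz'}{2}\Big|
=e^{|\xi-\xi'|/2}\,\big|1-e^{-|\xi-\xi'|+i(\Gt-\Gt')}\big| .
$$
Taking logarithms gives \eqref{split}. Next, the series
$R_\Gt(\xi)=-\frac{1}{2\pi}\sum_{n\ge1}n^{-1}e^{-n|\xi|}\cos n\Gt$ converges in
$L^1(\Rbb)$, its terms having norm $O(n^{-2})$. So the symbol of $R_\Gt$ is
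$$
-\frac{1}{\pi}\sum_{n\ge1}\frac{\cos n\Gt}{n^2+s^2}
=\frac{1}{2\pi s^2}-\frac{1}{2\pi}\sum_{n\in\Zbb}\frac{e^{in\Gt}}{n^2+s^2}.
$$
Direct integration gives
$\int_0^{2\pi}q_\Gt(s)e^{-in\Gt}d\Gt=(n^2+s^2)^{-1}$. Hence the term subtracted
on the right is the Fourier series of the continuous function
$\Gt\mapsto q_\Gt(s)$ on $[0,2\pi]$. It converges uniformly, and
\eqref{symbol} follows.
\qed

\subsection{Energy inner product}

Define the positive even functions
\beq\label{weights}
p_1:=q_0-q_{2\Gt_0}=\frac{\sinh s\Gt_0\,\sinh s(\pi-\Gt_0)}{s\sinh s\pi},
\qquad
p_2:=q_0+q_{2\Gt_0}=\frac{\cosh s\Gt_0\,\cosh s(\pi-\Gt_0)}{s\sinh s\pi},
\eeq
and let $W^*$ be the Hilbert space of pairs $\Bf=(f_1,f_2)$ of measurable
functions for which
$$
\|\Bf\|_{W^*}^2:=\frac12\int_\Rbb\big(p_1|f_1|^2+p_2|f_2|^2\big)\,ds<\infty .
$$

\begin{prop}\label{unitary}
The map $U$ extends to a unitary transformation of $\Hcal^*$ onto $W^*$.
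\end{prop}

\pf
Let $\Gvf\in L^2_0(\p\GO)$ and insert \eqref{split} into \eqref{inner}. Each
term gives an absolutely convergent integral, because $\Gvf_\pm\in L^2$,
$(1+|\xi|)\Gvf_\pm\in L^1$, $R_\Gt\in L^1$, and $\ln h=O(1+|\xi|)$ on the arcs.
The terms with $\ln h$ contribute nothing since $\Gvf$ has mean zero. The
kernel $R_0$ couples each arc with itself and $R_{2\Gt_0}$ couples it with the
other one. In terms of $u$ and $v$ we therefore have
\begin{align}
\|\Gvf\|_{\Hcal^*}^2
={}&-\frac{1}{4\pi}\iint|\xi-\xi'|\,v(\xi)\overline{v(\xi')}\,d\xi\,d\xi'
\nonumber\\
&-\frac12\big\la(R_0-R_{2\Gt_0})*u,u\big\ra
 -\frac12\big\la(R_0+R_{2\Gt_0})*v,v\big\ra . \label{energy}
\end{align}
Put $w(t)=\int_{-\infty}^tv=-\int_t^\infty v$. This function is bounded and
integrable, and $\hat v=is\hat w$. Writing $|\xi-\xi'|$ as the integral of $dt$
over the interval between $\xi$ and $\xi'$, we find by Fubini's theorem that
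the double integral in \eqref{energy} equals
$-2\int|w|^2dt=-2\int s^{-2}|\hat v|^2ds$. Now \eqref{symbol} and Plancherel's
theorem give
$$
\|\Gvf\|_{\Hcal^*}^2
=\frac12\int_\Rbb\Big[\frac{|\hat v|^2}{\pi s^2}+p_1|\hat u|^2
 +\Big(p_2-\frac{1}{\pi s^2}\Big)|\hat v|^2\Big]ds
=\|U[\Gvf]\|_{W^*}^2 .
$$
So $U$ extends to an isometry of $\Hcal^*$ into $W^*$, whose range is closed.

Suppose that $\Bf\in W^*$ is orthogonal to the range. Fix a nonzero
$\chi\in C_c^\infty(\Rbb)$ of mean zero. By \eqref{class}, for every
$\tau\in\Rbb$ we may take $(u,v)$ to be $(\chi(\cdot-\tau),0)$ or
$(0,\chi(\cdot-\tau))$. Hence the functions $p_j\overline{f_j}\hat\chi$, which
are integrable by the Cauchy-Schwarz inequality, satisfy
$\int p_j\overline{f_j}\hat\chi\,e^{-i\tau s}ds=0$ for all $\tau$. They must
vanish almost everywhere. The entire function $\hat\chi$ has only isolated
zeros, so $\Bf=0$ and $U$ is onto.
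\qed

\subsection{NP operator}

Differentiation in $\Gt$ gives
$$
k_\Gt(\xi):=\frac{\p R_\Gt(\xi)}{\p\Gt}
=\frac{1}{4\pi}\,\frac{\sin\Gt}{\cosh\xi-\cos\Gt}.
$$
This function is $O(e^{-|\xi|})$, locally uniformly for $\Gt\in(0,2\pi)$. So we
may differentiate \eqref{symbol} under the integral sign, and we find that the
symbol of $k:=k_{2\Gt_0}$ is
\beq\label{eta}
\eta(s):=\frac{\sinh s(\pi-2\Gt_0)}{2\sinh s\pi}.
\eeq

\begin{prop}\label{multiplier}
The NP operator is bounded on $\Hcal^*$, and
$\Kbb^*:=U\Kcal^*_{\p\GO}U^{-1}$ is given by
\beq\label{Kbb}
\Kbb^*[\Bf]=(\eta f_1,\,-\eta f_2),\qquad \Bf\in W^* .
\eeq
\end{prop}

\pf
Let $\Gvf\in L^2_0(\p\GO)$. By \eqref{normal} and \eqref{split}, the kernel of
\eqref{NP} at $x\in C_\pm$ is
$$
\frac{\p}{\p\nu_x}\GG(x-y)=\mp h(\xi,\Gt_0)\,k_{\Gt-\Gt'}(\xi-\xi')
+\mbox{(a function of $x$ alone)} .
$$
The last term integrates to zero against $\Gvf$. Since $k_0=0$ and
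$k_{-\Gt}=-k_\Gt$, we get
$$
\big(\Kcal^*_{\p\GO}[\Gvf]\big)_\pm=-k*\Gvf_\mp .
$$
In other words, $\Kcal^*_{\p\GO}$ replaces $(u,v)$ by $(k*u,-k*v)$. The new
pair again satisfies \eqref{class}: it has the required decay by Young's
inequality, as $e^{|\xi|/2}k\in L^1$, and $\int k*v=\int k\int v=0$. Thus
$U\Kcal^*_{\p\GO}[\Gvf]=(\eta\hat u,-\eta\hat v)$. Because $\eta$ is bounded,
the assertion follows from Proposition \ref{unitary} by continuity.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral resolution and spectrum}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The resolution of the identity}

Let
$$
b:=|\eta(0)|=\Big|\frac12-\frac{\Gt_0}{\pi}\Big| ,\qquad
\gamma:=|\pi-2\Gt_0|\in(0,\pi).
$$
The function $\eta$ is even, has constant sign, and tends to $0$ at infinity.
Since $x\coth x$ is strictly increasing for $x>0$,
$$
\frac{s\,\eta'(s)}{\eta(s)}=\gamma s\coth\gamma s-\pi s\coth\pi s<0,
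\qquad s>0 .
$$
So $|\eta|$ is a diffeomorphism of $(0,\infty)$ onto $(0,b)$. Consequently, to
each $t$ with $0<|t|<b$ there corresponds exactly one pair
$(j,s)\in\{1,2\}\times(0,\infty)$ such that
\beq\label{ts}
t=(-1)^{j+1}\eta(s).
\eeq
With ${\bf 1}$ denoting the indicator function, define
\beq\label{Et}
\Ebb_t[\Bf]:=\big({\bf 1}_{\{\eta\le t\}}f_1,\
 {\bf 1}_{\{-\eta\le t\}}f_2\big),\qquad t\in[-b,b].
\eeq

\begin{theorem}\label{main}
The family $\{\Ebb_t\}_{t\in[-b,b]}$ is a strongly continuous resolution of the
identity on $W^*$, with $\Ebb_{-b}=0$ and $\Ebb_b=I$, and
\beq\label{resolution}
\Kbb^*=\int_{-b}^bt\,d\Ebb_t,\qquad
\Kcal^*_{\p\GO}=\int_{-b}^bt\,d\big(U^{-1}\Ebb_tU\big).
\eeq
For all $\Bf,\Bg\in W^*$ the function $t\mapsto\la\Bf,\Ebb_t[\Bg]\ra_{W^*}$ is
absolutely continuous. With $(j,s)$ as in \eqref{ts}, its derivative is
\beq\label{density}
\frac{d}{dt}\la\Bf,\Ebb_t[\Bg]\ra_{W^*}
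=\frac{p_j(s)}{2|\eta'(s)|}
\Big[f_j(s)\overline{g_j(s)}+f_j(-s)\overline{g_j(-s)}\Big]
\quad\mbox{for a.e. } t .
\eeq
\end{theorem}

\pf
For $t$ and $(j,s)$ related by \eqref{ts}, put
$$
V[\Bf](t):=\Big(\frac{p_j(s)}{2|\eta'(s)|}\Big)^{1/2}
\big(f_j(s),\,f_j(-s)\big).
$$
The substitution \eqref{ts}, for which $|dt|=|\eta'(s)|\,ds$, shows that $V$ is
an isometry of $W^*$ into $L^2((-b,b);\Cbb^2)$. It is onto because its defining
formula can be solved for $\Bf$. By \eqref{Kbb} and \eqref{Et}, $V$ turns
$\Kbb^*$ into multiplication by $t$, and $\Ebb_\tau$ into multiplication by
${\bf 1}_{\{t\le\tau\}}$. Hence the $\Ebb_\tau$ are orthogonal projections
which increase from $0$ to $I$, they are strongly continuous by dominated
convergence, and
$$
\la\Bf,\Ebb_\tau[\Bg]\ra_{W^*}=\int_{-b}^\tau V[\Bf]\cdot\overline{V[\Bg]}\,dt,
\qquad
\la\Bf,\Kbb^*[\Bg]\ra_{W^*}=\int_{-b}^bt\;V[\Bf]\cdot\overline{V[\Bg]}\,dt .
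$$
The first identity gives the absolute continuity and \eqref{density}, and the
second then gives \eqref{resolution}.
\qed

\subsection{The spectrum on intersecting disks}

We have just seen that $VU$ is a unitary equivalence between $\Kcal^*_{\p\GO}$
and multiplication by $t$ on $L^2((-b,b);\Cbb^2)$. This proves our last
statement.

\begin{theorem}\label{spectrum}
The absolutely continuous, singular continuous and pure point spectra of
$\Kcal^*_{\p\GO}$ on $\Hcal^*$ are
$$
\Gs_{ac}(\Kcal^*_{\p\GO})=[-b,b],\qquad
\Gs_{sc}(\Kcal^*_{\p\GO})=\Gs_{pp}(\Kcal^*_{\p\GO})=\emptyset ,
$$
and the spectrum has uniform multiplicity two.
\end{theorem}

We close with two remarks. For the union of the disks $\eta$ is positive. Then
$\Ebb_t$ removes the part of $f_1$ on $|s|<\eta^{-1}(t)$ if $t>0$, keeps only
$f_2$ if $t=0$, and keeps only the part of $f_2$ on $|s|\le\eta^{-1}(-t)$ if
$t<0$. This is the family constructed in \cite{KLY}, and $U$, $W^*$ and
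$\Kbb^*$ also agree with the objects so named there. Theorems \ref{main} and
\ref{spectrum} thus contain Proposition 4.1, Theorem 4.2, Lemma 4.3 and
Theorem 4.4 of the arXiv version of that paper. Its analysis of plasmon
resonance, which starts from \eqref{density}, is not repeated here.

The equality of the radii is not needed. If the radii differ, the two arcs are
given by $\Gt=\Gt_\pm$, where $\Gt_-<0<\Gt_+$ and $\Gt_+-\Gt_-=2\Gt_0$. We used
only the differences of these angles and the fact that $h$ is comparable to
$e^{|\xi|}$ on each arc. So both theorems and their proofs remain valid once
$\Gvf_\pm(\xi)$ in \eqref{uv} is replaced by
$\Gvf(\Phi(\xi+i\Gt_\pm))/h(\xi,\Gt_\pm)$.

\begin{thebibliography}{99}

\bibitem{CS} M. Costabel and E. Stephan, Boundary integral equations for mixed
boundary value problems in polygonal domains and Galerkin approximation,
Banach Center Publ. 15 (1985), 175--251.

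\bibitem{FJL} E. B. Fabes, M. Jodeit and J. E. Lewis, Double layer potentials
for domains with corners and edges, Indiana Univ. Math. J. 26 (1977), 95--114.

\bibitem{HP} J. Helsing and K.-M. Perfekt, The spectra of harmonic layer
potential operators on domains with rotationally symmetric conical points,
J. Math. Pures Appl. 118 (2018), 235--287.

\bibitem{JK} Y.-G. Ji and H. Kang, Spectrum of the Neumann-Poincar\'e operator
and optimal estimates for transmission problems in presence of two circular
inclusions, arXiv 2105.06093.

\bibitem{KLY} H. Kang, M. Lim and S. Yu, Spectral resolution of the
Neumann-Poincar\'e operator on intersecting disks and analysis of plasmon
resonance, Arch. Ration. Mech. Anal. 226 (2017), 83--115, arXiv 1501.02952.

\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, Poincar\'e's
variational problem in potential theory, Arch. Ration. Mech. Anal. 185 (2007),
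143--184.

\bibitem{McLean} W. McLean, {\sl Strongly elliptic systems and boundary
integral equations}, Cambridge Univ. Press, Cambridge, 2000.

\bibitem{Perfekt} K.-M. Perfekt, Plasmonic eigenvalue problem for corners:
limiting absorption principle and absolute continuity in the essential
spectrum, J. Math. Pures Appl. 145 (2021), 130--162.

\bibitem{PP14} K.-M. Perfekt and M. Putinar, Spectral bounds for the
Neumann-Poincar\'e operator on planar domains with corners, J. Anal. Math. 124
(2014), 39--57.

\bibitem{PP17} K.-M. Perfekt and M. Putinar, The essential spectrum of the
Neumann-Poincar\'e operator on a domain with corners, Arch. Ration. Mech. Anal.
223 (2017), 1019--1033, arXiv 1601.03183.

\bibitem{Schiffer} M. Schiffer, The Fredholm eigen values of plane domains,
Pacific J. Math. 7 (1957), 1187--1225.

\bibitem{Wiener} N. Wiener, Tauberian theorems, Ann. of Math. 33 (1932),
1--100.

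\end{thebibliography}

\end{document}
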